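\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{definition}[example]{Definition}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\H{{\cal H}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\SS{{\mathbb S}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\cc{{\mathfrak c}}
\def\tt{{\mathfrak t}}
\def\dd{{\bf d}}
\def\Gr{{\rm Gr}}
\def\IC{{\rm IC}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Aut{{\rm Aut}}
\def\Re{{\rm Re}\,}
\def\Proof{\medskip\noindent{\it Proof: }}
\def\cqfd{\hfill$\Box$\bigskip}
\def\endex{\hfill$\diamond$\medskip}

\begin{document}

\title{\bf Quiver Grassmannians and the Jantzen-Seitz problem\\
for derivatives of Ariki-Koike modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
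\maketitle

\begin{abstract}
Let $D$ be a simple module over an Ariki-Koike algebra, or an affine Hecke algebra
of type $A$, at a complex root of unity. Its $k$th derivative $D^{(k)}$ is the
image of the antisymmetriser on the last $k$ strands. For $k=1$ this is the
restriction governed by the crystal graph. We attach to $D$, by a bracketing
rule, a nilpotent representation $K$ of a cyclic quiver, and prove that each
irreducible component of a Grassmannian of submodules of $K$ gives a simple
submodule of a derivative of $D$. The dimension of the Grassmannian gives the
largest Jordan block of a central element.

This solves the Jantzen-Seitz problem for every $k$: we determine exactly when
$D^{(k)}$ is irreducible, and exactly when it is semisimple. The level, the
integer $k$ and the order $n\ge2$ of the root of unity are arbitrary. The
submodules that we construct do not always exhaust the socle.
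\end{abstract}

\section{Introduction}

In 1992, Jantzen and Seitz \cite{JS} considered the simple modules of the
symmetric group ${\mathfrak S}_m$ in characteristic $p$ that stay simple over
${\mathfrak S}_{m-1}$. Kleshchev classified them \cite{Kl1}, and then found the
socle of the restriction of any simple module \cite{Kl2}. Foda, Leclerc, Okado,
Thibon and Welsh \cite{FLOTW} solved the same classification problem for the
Ariki-Koike algebras $\H_m({\bf i})$, whose parameters are powers of
$\zeta=\exp(2i\pi/n)$, and counted the solutions by branching functions of
$A_{n-1}^{(1)}$. The socle of the restriction from $\H_m({\bf i})$ to
$\H_{m-1}({\bf i})$ is now known to be given by the crystal graph \cite{GV,AJL}.

These theorems concern the removal of one node. Removing $k$ nodes from
different rows corresponds to the {\em derivative}
$$
D^{(k)}={\sf e}_k D ,
$$
where ${\sf e}_k$ is the antisymmetriser on the last $k$ strands. This is a
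submodule of the restriction of $D$ to $\H_{m-k}({\bf i})$. It is the Hecke
algebra form of the Bernstein-Zelevinsky derivative \cite{CS}. For Hecke algebras
of type $A$, it corresponds under the Schur functor to the $k$th level of the
restriction of a simple module from quantum $GL_N$ to $GL_{N-1}$.

Much less is known for $k>1$. For $GL_N$ in characteristic $p$, Brundan,
Kleshchev and Suprunenko \cite{BKS} decided when all the levels are semisimple at
once, and described them in that case. Shchigolev \cite{Sh} constructed highest
weight vectors in higher levels, and singled out their description as a major
problem. When the parameter is not a root of unity, Chan \cite{Ch1,Ch2} obtained
all simple quotients of $D^{(k)}$ by removing segments one at a time. At a root
of unity, a product with a long segment need not have a simple head, and
${\sf e}_k^2=0$ for $k\ge n$.

In this paper we treat all $k$ and all $n\ge 2$. List the colours at the right
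ends of the $s$ rows of the multipartition labelling $D$, longest rows first. A
bracketing rule splits this word into {\em chains} of consecutive colours. The
chains are the Jordan blocks of a nilpotent representation $K$ of the cyclic
quiver. For $\dd\in\N^n$ with $|\dd|=k$, let $\Gr_\dd(K)$ be the variety of
submodules of $K$ with quotient of dimension vector $\dd$, and let $D^{(\dd)}$ be
the summand of $D^{(k)}$ in which the removed colours are counted by $\dd$. We
prove the following.

\begin{quote}
(A) Each irreducible component of $\Gr_\dd(K)$ gives a simple submodule of
$D^{(\dd)}$, whose label is read from a general point of the component. Different
components give non-isomorphic modules (Theorem~\ref{THA}).

(B) $D^{(\dd)}\ne0$ if and only if $\Gr_\dd(K)\neq\emptyset$. The largest Jordan
block on $D^{(\dd)}$ of the product of the Jucys-Murphy elements has size
$\dim\Gr_\dd(K)+1$. The module $D^{(\dd)}$ is semisimple if and only if
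$\Gr_\dd(K)$ is finite (Theorem~\ref{THB}).

(C) For $0<k<s$, the module $D^{(k)}$ is irreducible if and only if there is only
one chain, that is, if and only if $D$ is a Jantzen-Seitz module. Its
semisimplicity is decided by the positions of the common factors of two chains
(Theorem~\ref{THC}).
\end{quote}

For $k=1$ the Grassmannians are projective spaces, and (A) gives the good node of
the modular branching rule. For $k>1$ it gives submodules that Kashiwara's
operators do not reach (Example~\ref{EXTWO}).

We fall short of a complete branching rule: the socle of $D^{(\dd)}$ can contain
more than the modules of (A), as Example~\ref{EXEXTRA} shows. Statements (B) and
(C) are complete criteria. The proofs use the decomposition theorem, and we claim
nothing in positive characteristic.

The module $K$ is the top, for one of the two arrows, of a general point of the
component of Lusztig's nilpotent variety attached to $D$ by Kashiwara and Saito
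\cite{KSa}. It plays the part of Chan's highest derivative multisegment. The idea
that general points of these components should govern socles is due to Lapid and
M\'\i nguez \cite{LM}. Other links between quiver Grassmannians and canonical
bases or simple modules appear in \cite{BKK,Bi}. Our proof of (A) builds a map
from the derivative of a standard module, and then uses vanishing cycles twice.
The first use shows that the image is simple. The second, which rests on the
Morse groups of Goresky and MacPherson \cite{GM}, shows that the map factors
through the derivative of the simple module.

The paper has two parts. Section~2 contains the combinatorics of chains and of
their Grassmannians. Section~3 deals with Ariki-Koike algebras: 3.1 and 3.2 recall
the derivatives and their geometric setting, 3.3 proves (A), and 3.4 proves (B)
and (C). One lemma is deferred to Appendix~A.

\section{Combinatorics of chains}

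\subsection{Multisegments and chains}

Fix $n\ge2$ and call the elements of $I=\Z/n\Z$ {\em colours}. The {\em segment}
of length $\ell$ and end $c$ is the sequence of colours $c-\ell+1,\ldots,c$. A
{\em multisegment} is a finite multiset of segments, which we call its {\em rows}.
Its {\em content} $\beta\in\N^I$ counts its nodes of each colour. It is
{\em aperiodic} if, for each $\ell$, some colour is not the end of a row of length
$\ell$. The coloured rows of a highest-lift multipartition form an aperiodic
multisegment \cite{FLOTW}, and we identify the two.

Let $\n$ be aperiodic, with $s$ rows. Number them so that the lengths satisfy
$\ell_1\ge\cdots\ge\ell_s$, and so that, among rows of equal length, those with end
$c$ precede those with end $c+1$. This is possible by aperiodicity. Let $c_a$ be
the end of row $a$.

\begin{definition}
Read $c_1,\ldots,c_s$ from left to right. If some word formed so far ends with
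$c_a-1$, append $c_a$ to a longest such word. Otherwise let $c_a$ begin a new
word. The words obtained at the end are the {\em chains} of $\n$.
\end{definition}

A letter $c$ begins a chain when it is not bracketed with an earlier $c-1$. By the
signature rule, the number of chains beginning with $c$ is therefore the crystal
datum $\varepsilon_c$. So the condition ${\rm JS}({\bf j})$ of \cite{FLOTW} says
that at most $j_c$ chains begin with $c$, for each $c$.

Let $K$ be the $I$-graded space with basis $t_1,\ldots,t_s$, where $t_a$ has colour
$c_a$. Let $K_{\le\ell}$ be the span of the $t_a$ with $\ell_a\le\ell$. Let $\tt$
be the space of endomorphisms of $K$ that raise colours by $1$ and preserve each
$K_{\le\ell}$. By our numbering, $\tt$ is spanned by the maps $t_a\mapsto t_b$ with
$a<b$ and $c_b=c_a+1$. The next lemma is the usual rule for generic extensions by
a simple module (see \cite{DD}).

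\begin{lemma}\label{CHAINS}
For $\eta$ in a dense open subset $\tt^\circ$ of $\tt$, the graded
$\C[\eta]$-module $K$ is a direct sum of Jordan blocks, one for each chain. The
letters of a chain are the colours of $v,\eta v,\eta^2v,\ldots$, where $v$
generates the block.
\end{lemma}

\Proof We use induction on $s$. The operator $\eta$ is given by the induced
operator on $K'=K/\C t_s$ and by an arbitrary linear form on the part of $K'$ of
colour $c_s-1$. Lift to $K$ the generators of the blocks of $K'$. For a general
form, each block ending with $c_s-1$ is prolonged by a nonzero multiple of $t_s$.
Let $v$ generate a longest one. Subtracting a suitable multiple of some $\eta^jv$
from the generator of each of the others undoes its prolongation. \cqfd

From now on $K$ denotes this module, and chains are identified with their blocks.
The submodules of a chain are its suffixes.

\begin{example}\rm
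Take $n=3$, highest weight $2\Lambda_1+\Lambda_2$, and the multipartition
$((4,2),(3,1),(5))$. The rows of lengths $5,4,3,2,1$ have ends $0,1,0,1,0$. The
chains are $01$, $01$ and $0$, so $\varepsilon_0=3$ and
$\varepsilon_1=\varepsilon_2=0$.
\endex
\end{example}

\subsection{Grassmannians of submodules}

For $\dd\in\N^I$, let $\G$ be the variety of graded subspaces $U\subset K$ such
that $K/U$ has dimension vector $\dd$. It is a product of Grassmannians. Let
$\Gr_\dd(K)\subset\G$ be the closed subset of submodules.

For two chains $A,B$, the number $\dim\Hom(A,B)$ counts the $j\ge1$ such that the
first $j$ letters of $A$ are the last $j$ letters of $B$. A {\em match of type}
$(\alpha,j,\omega)$ is an occurrence of the same word of length $j\ge1$ in two
different chains, with $\alpha$ letters before it and $\omega$ letters after it in
the two chains together. (Different chains may be equal as words.)

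\begin{proposition}\label{GRASS}
{\rm (i)} $\Gr_\dd(K)$ is nonempty if and only if one can delete prefixes of total
content $\dd$ from the chains. Its dimension is then the maximum of
$$
\dim\Hom(U,K)-\dim\Hom(U,U)
$$
over the submodules $U$ obtained in this way.

{\rm (ii)} $K$ has infinitely many submodules of codimension $k$ if and only if
there is a match of type $(\alpha,j,\omega)$ with $\alpha+j\le k\le s-\omega-j$.
\end{proposition}

\Proof (i) The number of blocks of length at least $j$ ending with $c$ is the
dimension of the part of colour $c$ of $\ker\eta\cap{\rm im}\,\eta^{j-1}$. It
cannot increase on passing to a submodule. So every submodule $U$ is isomorphic
to a sum of suffixes of distinct chains. The submodules isomorphic to $U$ are
parametrised by the open set of injective maps in $\Hom(U,K)$, modulo the free
action of $\Aut(U)$.

(ii) A match gives isomorphic subquotients of two chains $A$ and $B$. The graphs
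of the isomorphisms between them give infinitely many submodules of $A\oplus B$,
of codimension $\alpha+j$ and dimension $\omega+j$. Adding suffixes of the other
chains gives every $k$ in the stated range.

Conversely, let a torus act on $K$, scaling the chain $A$ by a character $\chi_A$.
It has finitely many fixed points on $\Gr_\dd(K)$. If this projective variety is
infinite, it therefore contains a one-dimensional orbit. The tangent weights of
$\G$ at a fixed point have the form $\chi_A/\chi_B$. So a point $U$ of the orbit is
fixed by a subtorus $\chi_A=\chi_B$ with $A\ne B$. Thus $U$ is the sum of a
submodule of $A\oplus B$, which is not a sum of suffixes, and of suffixes of the
other chains. By Goursat's lemma, this submodule of $A\oplus B$ comes from a match,
and the inequalities follow. \cqfd

\subsection{The multisegment of a component}

Let $U\in\G$. For each $\ell$ and $c$, keep
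$$
\dim(U\cap K_{\le\ell})_c-\dim(U\cap K_{\le\ell-1})_c
$$
of the rows of $\n$ with length $\ell$ and end $c$, and remove the last node from
the others. Call the result $\n_U$. If $U$ is spanned by some of the $t_a$, the
rows kept are those with $t_a\in U$.

The numbers displayed can be recovered from $\n_U$, by descending induction on
$\ell$. Hence each nonempty set $X_\m=\{U\in\G\mid\n_U=\m\}$ is one orbit of the
connected group of graded automorphisms of $K$ preserving the $K_{\le\ell}$. Put
$$
Z=\{(U,\eta)\in\G\times\tt\mid\eta U\subset U\},\qquad
Z_\m=Z\cap(X_\m\times\tt).
$$
Each $Z_\m$ is a vector bundle over $X_\m$, so it is irreducible.

\begin{lemma}\label{COMP}
There is an injective map $C\mapsto\m(C)$ from the irreducible components of
$\Gr_\dd(K)$ to multisegments, such that $\m(C)=\n_U$ for general $\eta$ and
general $U\in C$. The closure of $Z_{\m(C)}$ is an irreducible component of $Z$.
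It dominates $\tt$ and has dimension $\dim\tt+\dim C$.
\end{lemma}

\Proof The set $\tt^\circ$ lies in one orbit of $\prod_cGL(K_c)$. The stabiliser
$\Aut(K)$ is connected, so it preserves each $C$. Hence the part of $Z$ over
$\tt^\circ$ is a fibre bundle, whose irreducible components are subbundles with
fibre $C$, one for each $C$. Their closures are irreducible components of $Z$.
Since $Z$ is the finite disjoint union of the irreducible sets $Z_\m$, each is the
closure of exactly one $Z_\m$. \cqfd

\begin{example}\label{EXTWO}\rm
Take $n=3$ and the partition $(8,5,4,1)$. The ends are $1,0,1,0$, and $\eta$ sends
$t_2$ to a multiple of $t_3$ and kills the other $t_a$. For $\dd=(1,1,0)$, the
variety $\Gr_\dd(K)$ is a union of two projective lines. On one, $U_1=\C t_3$ and
$U_0$ is arbitrary, and $\m(C)=(7,5,4)$. On the other, $U_0=\C t_4$ and $U_1$ is
arbitrary, and $\m(C)=(8,4,3,1)$. Both $\tilde e_0\tilde e_1$ and
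$\tilde e_1\tilde e_0$ send $(8,5,4,1)$ to $(7,5,4)$.
\endex
\end{example}

\section{Ariki-Koike algebras}

\subsection{Derivatives}

Let $\hat H_m$ be the affine Hecke algebra over $\C$, with generators
$T_1,\ldots,T_{m-1}$ and $y_1^{\pm1},\ldots,y_m^{\pm1}$, normalised by
$$
(T_j-\zeta)(T_j+1)=0,\qquad T_jy_jT_j=\zeta y_{j+1}.
$$
We consider finite-dimensional modules on which the eigenvalues of the $y_j$ are
powers of $\zeta$. The simple ones are the modules $D_\n$, where $\n$ is an
aperiodic multisegment with $m$ nodes. A single segment gives a character with
$T_j\mapsto\zeta$.

The Ariki-Koike algebra $\H_m({\bf i})$ is the quotient of $\hat H_m$ by
$\prod_c(y_1-\zeta^c)^{i_c}$. Its simple module $\tilde D(\boldsymbol\lambda)$, in
the notation of \cite{FLOTW}, is $D_\n$, where $\n$ consists of the rows of
$\boldsymbol\lambda$ \cite{AJL}. So we may work with $\hat H_m$ throughout.

For $0\le k\le m$, put ${\sf e}_k=\sum_w(-\zeta)^{-\ell(w)}T_w$, where $w$ runs
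over the permutations of $\{m-k+1,\ldots,m\}$. It commutes with $\hat H_{m-k}$ and
with the symmetric polynomials in $y_{m-k+1},\ldots,y_m$. For $D=D_\n$, the
$\hat H_{m-k}$-module $D^{(k)}={\sf e}_kD$ decomposes into generalised eigenspaces
of these polynomials:
$$
D^{(k)}=\bigoplus_{|\dd|=k}D^{(\dd)} .
$$
Here $d_c$ is the number of the last $k$ eigenvalues that equal $\zeta^c$. If $\n$
has content $\beta$, the central character of $D^{(\dd)}$ is given by
$\gamma=\beta-\dd$. For $k=1$ these summands are the restrictions
$D\!\downarrow_c$ of \cite{FLOTW}. Each of these is zero or has a simple socle
\cite{GV}.

\subsection{Perverse sheaves}

Let $V$ be an $I$-graded space of dimension vector $\beta$. Let $E_\beta$ be the
space of endomorphisms of $V$ that lower colours by $1$. The group
$G=\prod_cGL(V_c)$, with Lie algebra ${\mathfrak g}$, acts on it. The nilpotent
orbits $O_\n$ are labelled by all multisegments of content $\beta$, and their
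stabilisers are connected. Write $\IC_\n$ for the simple perverse sheaf on
$\overline O_\n$. Let ${\cal P}_\beta$ be the category of finite sums of shifts of
the $\IC_\n$, inside the equivariant derived category.

By a {\em module} over ${\cal P}_\beta$ we mean a graded module $M$ over the
algebra $\Ext_G^*(\bigoplus\IC_\n,\bigoplus\IC_\n)$. We view it as an additive
functor $Q\mapsto M(Q)$ to graded vector spaces. The algebra is nonnegatively
graded, and is a product of copies of $\C$ in degree $0$. So its simple modules
are, up to shift, the modules $L_\n$, where $L_\n(Q)$ is the graded multiplicity
space of $\IC_\n$ in $Q$. A module whose values on the $\IC_\n$ all lie in one
degree is semisimple. Verdier duality induces a duality on finite-dimensional
modules that fixes each $L_\n$.

Let $\SS_\beta$ be Lusztig's complex. It is the sum, over the colour sequences
$(c_1,\ldots,c_m)$, of the direct images of the constant sheaves on the varieties
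of pairs $(x,F)$. Here $F$ is a complete graded flag with $F_j/F_{j-1}$ of colour
$c_j$, and $xF_j\subset F_{j-1}$. We use two known results.

\begin{quote}
(G1) The simple summands of $\SS_\beta$ are the shifts of the $\IC_\n$ with $\n$
aperiodic \cite{Lu1}.

(G2) The completion of $\Ext_G^*(\SS_\beta,\SS_\beta)$ is isomorphic to the
completion of $\hat H_m$ at the central character $\beta$, compatibly with
parabolic subalgebras and with the polynomial representations. On each summand,
$y_j$ corresponds to $\zeta^{c_j}(1\pm h_j+\cdots)$, with a fixed sign, where
$h_j=c_1(F_j/F_{j-1})$. Moreover $D_\n=L_\n(\SS_\beta)$. See
\cite{CG,BK,Ro,VV,AJL}.
\end{quote}

Let $\tilde E$ be the smooth variety of pairs $(x,W)$, where $x\in E_\beta$ and
$W\supset xV$ is a graded subspace of dimension vector $\gamma=\beta-\dd$. The map
$b:\tilde E\to E_\beta$, $(x,W)\mapsto x$, is projective. The map
$(x,W)\mapsto x|_W$ is a smooth morphism to the quotient stack of $E_\gamma$. For
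$P\in{\cal P}_\gamma$, let $\tilde P$ be its inverse image, shifted so that
perverse sheaves stay perverse. Put $\Theta P=b_*\tilde P$. This lies in
${\cal P}_\beta$ by the decomposition theorem \cite{BBD}.

For a module $M$ over ${\cal P}_\beta$, let $M^\Theta$ be the module
$P\mapsto M(\Theta P)$. The functor $M\mapsto M^\Theta$ is exact, and it commutes
with duality. In particular $L_\n^\Theta$ is self-dual. The class
$h=c_1(V/W)$ acts on it as an endomorphism of degree $2$.

\begin{lemma}\label{DICT}
Let $\n$ be aperiodic and $D=D_\n$.

{\rm (i)} $D^{(\dd)}\cong L_\n^\Theta(\SS_\gamma)$. The element
$y_{m-k+1}\cdots y_m$ acts as a nonzero multiple of $1\pm h+h'$, where $h'$ is a
sum of endomorphisms of degree at least $4$.

{\rm (ii)} If a shift of $L_\m$ is a quotient of $L_\n^\Theta$, then $\m$ is
aperiodic.
\end{lemma}

\Proof See Appendix~A. \cqfd

Finally we recall the facts that we need on vanishing cycles
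\cite[\S\S8.6, 10.3]{KS}. Let $f$ be a holomorphic function on a complex manifold,
and let $\F$ be perverse for a Whitney stratification. Then
$$
\phi_f\F=R\Gamma_{\{\Re f\ge0\}}(\F)|_{f^{-1}(0)}
$$
is perverse. It is supported at the critical points of the restrictions of $f$ to
the strata, and its formation commutes with proper direct images. If a perverse
sheaf has support of dimension $\nu$, its stalks vanish in degrees below $-\nu$.
If the support is also compact, the cohomology lies in degrees $[-\nu,\nu]$.

\subsection{Simple submodules of derivatives}

\begin{theorem}\label{THA}
Let $\n$ be aperiodic, let $D=D_\n$, and let $C$ be an irreducible component of
$\Gr_\dd(K)$. Then $\m(C)$ is aperiodic, and $D_{\m(C)}$ is both a submodule and a
quotient of $D^{(\dd)}$. Different components give non-isomorphic modules.
\end{theorem}

We first fix some notation. Choose $x_0\in O_\n$. Write $V=\bigoplus_aV(a)$, where
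$V(a)$ has basis $t_a,x_0t_a,\ldots,x_0^{\ell_a-1}t_a$. Identify $V/x_0V$ with $K$.
Then $b^{-1}(x_0)=\G$, by means of $W\mapsto U=W/x_0V$.

The image of $\ker x_0^\ell$ in $K$ is $K_{\le\ell}$, and every graded automorphism
of $K$ preserving this filtration lifts to $\Aut(x_0)$. So each $X_\m$ is an orbit
of $\Aut(x_0)$. Taking $U$ spanned by some of the $t_a$, we see that $x_0|_W$ has
type $\n_U$.

Let $\cc$ be the space of endomorphisms of $V$ that raise colours by $1$ and
commute with $x_0$. Passing to $K$ gives a linear surjection $\cc\to\tt$. Let
$\hat Z$ and $\hat Z_\m$ be the inverse images of $Z$ and $Z_\m$ in $\G\times\cc$.
The fibre of $\hat Z$ over $W$ is
$$
\cc_W=\{\eta\in\cc\mid\eta W\subset W\}.
$$

Choose a linear complement ${\mathfrak s}$ to $[{\mathfrak g},x_0]$ in $E_\beta$.
The trace identifies $\cc$ with ${\mathfrak s}^*$. Let $S$ be a Zariski
neighbourhood of $x_0$ in $x_0+{\mathfrak s}$ such that $G\times S\to E_\beta$ is
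smooth and $S\cap O_\n=\{x_0\}$. Then $\tilde S=b^{-1}(S)$ is smooth. Let
$\Sigma_\m\subset\tilde S$ be the smooth locus where $x|_W$ has type $\m$. Thus
$\Sigma_\m\cap\G=X_\m$.

We write $Q_S$ and $\tilde P_S$ for the restrictions of $Q$ to $S$ and of
$\tilde P$ to $\tilde S$, both shifted by $[-\dim O_\n]$. Then
$(\Theta P)_S=b_*\tilde P_S$. For $P=\IC_\m$, the complex $\tilde P_S$ is the
intersection complex of $\overline\Sigma_\m$.

\begin{lemma}\label{TANG}
Let $p=(x_0,W)\in X_\m$, and consider $db:T_p\Sigma_\m\to{\mathfrak s}$. The
annihilator of its image is $\cc_W$, and its kernel is $T_pX_\m$.
\end{lemma}

\Proof The locus in $\tilde E$ where $x|_W$ has type $\m$ is the union of the
$G$-translates of $(x_0+\Hom(V/W,W),W)$, with maps lowering colours by $1$. So the
image of $db$ is
$$
{\mathfrak s}\cap\bigl([{\mathfrak g},x_0]+\Hom(V/W,W)\bigr).
$$
Its annihilator in $\cc$ is $\cc_W$.

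For the kernel, we may assume that $U$ is spanned by some of the $t_a$. A vector in
the kernel is a graded map $\varphi:W\to V/W$ vanishing on $x_0V$. Lift it to
$\tilde\varphi:W\to V$, still vanishing on $x_0V$. The corresponding first order
deformation of $x_0|_W$ is $x_0\tilde\varphi$. It is tangent to the orbit, so
$x_0\tilde\varphi=x_0g-gx_0$ for a graded endomorphism $g$ of $W$. Then
$\tilde\varphi-g:W\to V$ commutes with $x_0$ and lifts $\varphi$.

Define an endomorphism of $V$ to be $\tilde\varphi-g$ on the $V(a)$ with
$t_a\in U$, and $0$ on the other $V(a)$. It commutes with $x_0$ and induces
$\varphi$. Hence $\varphi$ is tangent to the orbit $X_\m$ of $\Aut(x_0)$. \cqfd

Define the {\em standard module} by $\Delta(Q)=H^*_{\{x_0\}}(S,Q_S)$. Its value on
$\IC_\n$ is $\C$, in degree $0$. Its values on the other simple perverse sheaves
lie in positive degrees. These form a submodule $\Delta^+$, with
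$\Delta/\Delta^+=L_\n$. We have
$$
\Delta^\Theta(P)=H^*_\G(\tilde S,\tilde P_S).
$$

Call $\eta\in\cc=T^*_{x_0}S$ {\em nondegenerate} if it is not a limit of covectors
conormal to the intersections of $S$ with the other nilpotent orbits. Such
covectors form a dense open set. Let $f_0$ be a holomorphic function near $x_0$,
with $f_0(x_0)=0$ and nondegenerate differential. For a small open ball $B$ around
$x_0$, put
$$
\Phi(Q)=H_c^*\bigl(B\cap\{\Re f_0\le0\},\,Q_S\bigr).
$$

\begin{lemma}\label{MORSE}
The natural map $\Delta\to\Phi$ has kernel $\Delta^+$.
\end{lemma}

\Proof The space $\Phi(Q)$ is dual to the stalk at $x_0$ of
$\phi_{-f_0}({\mathbb D}Q_S)$. For perverse $Q$, the latter is a perverse sheaf
supported at $x_0$. So $\Phi(Q)$ lies in degree $0$, and $\Delta^+$ is killed. For
$Q=\IC_\n$, the complex $Q_S$ is a skyscraper and the map is an isomorphism.
\cqfd

\noindent{\it Proof of Theorem~\ref{THA}.}
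Put $\m=\m(C)$ and $\delta=\dim C$. By Lemma~\ref{COMP}, we can choose
$z=(p,\eta)\in\hat Z_\m$, with $p=(x_0,W)$, such that $\eta$ is nondegenerate and
$z$ lies on only one component of $\hat Z$. Let $r$ be the codimension of $\cc_W$
in $\cc$. By Lemmas~\ref{COMP} and \ref{TANG},
\begin{equation}\label{DIMS}
\dim_z\hat Z=\dim\cc+\delta,\qquad
\dim X_\m=r+\delta,\qquad
\dim_p\Sigma_\m=2r+\delta .
\end{equation}
Let $A\subset\Sigma_\m$ be a small ball of dimension $r$, transversal to $X_\m$ at
$p$. By Lemma~\ref{TANG}, $b$ embeds $A$ in $S$, and the conormal space of $b(A)$ at
$x_0$ is $\cc_W$.

\medskip\noindent{\it Step 1: a nonzero map.}
Restriction to $A$ is a map of modules
$$
\pi:\ \Delta^\Theta(P)=H^*_\G(\tilde S,\tilde P_S)\longrightarrow
Y(P):=H^*_{\{p\}}(A,\tilde P_S|_A).
$$
The cohomology sheaves of $\tilde P_S$ are constant on $A$, so
$Y(P)=(\tilde P_S)_p[-2r]$. By (\ref{DIMS}) and the support condition for
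intersection complexes, $Y(\IC_\m)$ is $\C$ in degree $-\delta$. For $\m'\ne\m$,
the space $Y(\IC_{\m'})$ lies in degrees below $-\delta$.

We claim that $\pi\neq0$ for $P=\IC_\m$. Let $\Sigma$ be the connected component of
$\Sigma_\m$ containing $X_\m$. Let $\varpi:\Sigma'\to\overline\Sigma$ be a
projective resolution that is an isomorphism over $\Sigma$. The closure of $X_\m$
in $\Sigma'$ has codimension $r$ and lies over $\G$. Its cycle class is an element
of
$$
H^{-\delta}_\G\bigl(\tilde S,\varpi_*\C[2r+\delta]\bigr).
$$
The decomposition theorem gives a morphism $\varpi_*\C[2r+\delta]\to\tilde P_S$
that is the identity on $\Sigma$. The image of the cycle class restricts to a
generator of $Y(P)$, because $A$ meets $X_\m$ transversally.

\medskip\noindent{\it Step 2: the image of $\pi$ is simple.}
Let $P$ be perverse. On $\tilde S\times\cc$, consider
$$
\F=\tilde P_S\boxtimes\C,\qquad
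f(x,W',\eta')={\rm tr}\bigl((x-x_0)\eta'\bigr).
$$
Then $\phi_f\F[\dim\cc]$ is perverse. At a critical point of $f$ on a stratum
$\Sigma_{\m'}\times\cc$, the derivative in $\eta'$ gives $x=x_0$. The derivative
along $\Sigma_{\m'}$ then gives $\eta'\in\cc_{W'}$, by Lemma~\ref{TANG}. So
$\phi_f\F$ is supported on $\hat Z$. By (\ref{DIMS}), the stalk $(\phi_f\F)_z$
vanishes in degrees below $-\delta$.

We show that $\pi$ factors through this stalk. Since $f$ vanishes on
$\G\times\cc$, there is a natural map
$$
\Delta^\Theta(P)=H^*_{\G\times\cc}(\tilde S\times\cc,\F)
\longrightarrow(\phi_f\F)_z .
$$
Choose a complement $\cc'$ to $\cc_W$ in $\cc$, and restrict to the submanifold
$R=A\times(\eta+\cc')$. Pairing $x-x_0$ with a basis of $\cc'$ gives local
coordinates $u_1,\ldots,u_r$ on $A$. As $\eta\in\cc_W$, the function
${\rm tr}((x-x_0)\eta)$ vanishes on $A$ to second order at $p$. Hence the $u_j$
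can be completed to local coordinates $(u,v)$ on $R$, centred at $z$, in which
$$
f|_R=u_1v_1+\cdots+u_rv_r,\qquad R\cap(\G\times\cc)=\{u=0\}.
$$
In a small polydisc, the inclusion $\{\Re f<0\}\subset\{u\ne0\}$ is a homotopy
equivalence, and $\F$ has constant cohomology sheaves. Therefore the natural map
$$
Y(P)=\bigl(R\Gamma_{\{u=0\}}\F|_R\bigr)_z\longrightarrow
\bigl(R\Gamma_{\{\Re f\ge0\}}\F|_R\bigr)_z
$$
is an isomorphism. Restriction to $R$ commutes with enlarging supports, so $\pi$
factors through $(\phi_f\F)_z$.

Thus $\pi$ vanishes in degrees below $-\delta$. With Step~1, this shows that the
image of $\pi$ is $L_\m$, placed in degree $-\delta$.

\medskip\noindent{\it Step 3: $\pi$ factors through $L_\n^\Theta$.}
The covector $\eta$ is conormal to the submanifold $b(A)$. So there is a
holomorphic function $f_0$ near $x_0$ that vanishes on $b(A)$ and has differential
$\eta$. Define $\Phi$ using $f_0$. By proper base change,
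$$
\Phi^\Theta(P)=H_c^*\bigl(b^{-1}(B\cap\{\Re f_0\le0\}),\,\tilde P_S\bigr).
$$
For small $B$, the ball $A\cap b^{-1}(B)$ is closed in
$b^{-1}(B\cap\{\Re f_0\le0\})$. Its cohomology with compact supports is $Y(P)$.
Hence $\pi$ is the composite $\Delta^\Theta\to\Phi^\Theta\to Y$. By
Lemma~\ref{MORSE}, it kills $(\Delta^+)^\Theta$.

\medskip
We have shown that
\begin{equation}\label{QUOT}
L_{\m(C)},\ \mbox{placed in degree $-\dim C$, is a quotient of $L_\n^\Theta$.}
\end{equation}
By self-duality, a shift of $L_\m$ is also a submodule. By Lemma~\ref{DICT}, $\m$
is aperiodic, and evaluation at $\SS_\gamma$ gives the statement for $D^{(\dd)}$.
The last assertion follows from Lemma~\ref{COMP}. \cqfd

\subsection{The Jantzen-Seitz problem for derivatives}

\begin{theorem}\label{THB}
Let $D=D_\n$ and $k=|\dd|$. Then $D^{(\dd)}\ne0$ if and only if
$\Gr_\dd(K)\ne\emptyset$. In that case, put $\nu=\dim\Gr_\dd(K)$.

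{\rm (i)} The largest Jordan block on $D^{(\dd)}$ of the central element
$y_1\cdots y_{m-k}$ of $\hat H_{m-k}$ has size $\nu+1$.

{\rm (ii)} The Loewy length of $D^{(\dd)}$ is at least $\nu+1$ and at most
$2\nu+1$. In particular, $D^{(\dd)}$ is semisimple if and only if $\Gr_\dd(K)$ is
finite.
\end{theorem}

\noindent The integer $\nu$ is computed by Proposition~\ref{GRASS}(i).

\Proof Choose a nondegenerate $\eta\in\cc$ lying over $\tt^\circ$. Define $\Phi$
using $f_0(x)={\rm tr}((x-x_0)\eta)$. By Lemma~\ref{MORSE}, $L_\n^\Theta$ embeds in
$\Phi^\Theta$. For perverse $P$, the space $\Phi^\Theta(P)$ is dual to the
cohomology over $\G$ of the perverse sheaf
$\phi_{-f_0\circ b}({\mathbb D}\tilde P_S)$.

We bound the support of this sheaf near $\G$. At a point $(x,W)$ of a stratum, the
image of $db$ contains the tangent space to $S\cap G\cdot x$. Since $\eta$ is
nondegenerate, a critical point near $\G$ must therefore have $x=x_0$. By
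Lemma~\ref{TANG}, it then lies in $\Gr_\dd(K)$.

So $L_\n^\Theta=0$ if $\Gr_\dd(K)$ is empty. Otherwise, its values on perverse
sheaves lie in degrees $[-\nu,\nu]$. The filtration by degree has semisimple
layers, which gives the upper bound in (ii). Also, any product of $\nu+1$
endomorphisms of degree at least $2$ is zero.

Now let $C$ be a component of dimension $\nu$, and $\m=\m(C)$. By (\ref{QUOT}),
$L_\n^\Theta(\IC_\m)$ is nonzero in degree $-\nu$. The class $h$ is ample on the
fibres of $b$. By the relative hard Lefschetz theorem \cite{BBD}, $h^\nu$ is
injective in that degree. Since $\m$ is aperiodic, (G1) shows that $h^\nu\ne0$ on
$L_\n^\Theta(\SS_\gamma)$.

By Lemma~\ref{DICT}, the largest Jordan block of $y_{m-k+1}\cdots y_m$ on
$D^{(\dd)}$ therefore has size $\nu+1$. This proves (i), because $y_1\cdots y_m$ is
an invertible scalar on $D$. The nilpotent part of a central element kills every
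simple module, so (i) gives the lower bound in (ii). \cqfd

\begin{theorem}\label{THC}
Let $D=D_\n$, where $\n$ has $s$ rows. Then $D^{(k)}\ne0$ if and only if
$0\le k\le s$.

{\rm (i)} $D^{(k)}$ is semisimple if and only if there is no match of type
$(\alpha,j,\omega)$ with
$$
\alpha+j\le k\le s-\omega-j .
$$
All the derivatives of $D$ are semisimple if and only if no colour occurs in two
different chains.

{\rm (ii)} For $s\ge2$, the following conditions are equivalent:
\begin{quote}
{\rm (a)} $D^{(k)}$ is irreducible for some $k$ with $0<k<s$;

{\rm (b)} $D^{(k)}$ is irreducible for every $k$ with $0\le k\le s$;

{\rm (c)} the restriction of $D$ to $\hat H_{m-1}$ is irreducible;

{\rm (d)} $c_{a+1}=c_a+1$ for all $a<s$, that is, there is only one chain.
\end{quote}
Under these conditions, $D^{(k)}=D_\m$, where $\m$ is obtained by removing the last
node from each of the rows $1,\ldots,k$.
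\end{theorem}

\Proof The first assertion and (i) follow from Theorem~\ref{THB} and
Proposition~\ref{GRASS}. For the last sentence of (i), note that the range of $k$
attached to a match is never empty.

In (ii), the implications (b)$\,\Rightarrow\,$(c)$\,\Rightarrow\,$(a) are clear.
Suppose that there are at least two chains, and that $0<k<s$. Then $K$ has two
different submodules of codimension $k$. So either two of the varieties
$\Gr_\dd(K)$ with $|\dd|=k$ are nonempty, or one of them is reducible, or one of
them is infinite. In each case $D^{(k)}$ is reducible, by Theorem~\ref{THA} or
Theorem~\ref{THB}. Hence (a) implies (d).

Assume (d). Then $K$ has exactly one submodule of each codimension $k$, spanned by
$t_{k+1},\ldots,t_s$. By Theorem~\ref{THB}, $D^{(k)}$ is semisimple and has a
single central character. Since ${\sf e}_k\in{\sf e}_{k-1}\hat H_m$, it is a
submodule of $D^{(k-1)}\!\downarrow_c$ for one colour $c$. By induction
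$D^{(k-1)}$ is simple, so $D^{(k-1)}\!\downarrow_c$ has a simple socle. Hence
$D^{(k)}$ is simple. Theorem~\ref{THA} gives its label. \cqfd

Thus the modules that remain irreducible under an intermediate derivative are
exactly those counted by the branching functions of \cite{FLOTW}. Semisimplicity,
on the other hand, does depend on $k$.

\begin{example}\rm
Take $n=3$ and the partition $(5,4,2,1)$. The ends are $1,2,2,0$, and the chains
are $120$ and $2$. The only match has type $(1,1,1)$. So $D^{(2)}$ is not
semisimple, while all the other derivatives are.
\endex
\end{example}

\begin{example}\label{EXEXTRA}\rm
Take $n=2$ and $D=D_{(7,5,3,1)}$. The ends $0,1,0,1$ form one chain. By
Theorem~\ref{THC},
$$
D^{(2)}=D_{(6,4,3,1)},\qquad D^{(4)}=D_{(6,4,2)} .
$$
The element ${\sf e}_4$ is a right multiple of the antisymmetriser of
${\mathfrak S}_2\times{\mathfrak S}_2$. So $D_{(6,4,2)}$ is a submodule of the
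second derivative of $D_{(6,4,3,1)}$, with $\dd=(1,1)$.

Now $(6,4,3,1)$ has chains $101$ and $0$. Its variety $\Gr_\dd(K)$ is a projective
line, and gives the submodule $D_{(5,4,2,1)}$. Hence Theorem~\ref{THA} does not
always give the whole socle. We leave the description of the remaining simple
submodules open.
\endex
\end{example}

\appendix
\section{Proof of Lemma~\ref{DICT}}

Let $*$ denote Lusztig's induction, and let ${\bf 1}$ be the skyscraper sheaf at
$0\in E_\dd$. Up to shifts, $\Theta P=P*{\bf 1}$, and $\SS_\gamma*\SS_\dd$ is the
summand of $\SS_\beta$ whose last $k$ colours have content $\dd$. Restriction to
$x=0$, followed by integration over the varieties of complete flags, gives a
morphism $\mu:\SS_\dd\to{\bf 1}$ (a sum of homogeneous ones). Let
$\sigma:{\bf 1}\to\SS_\dd$ be its Verdier dual. These are the merge and split of
\cite{SW}.

We first compare $\sigma\mu$ with the antisymmetriser. This comparison is part of
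the isomorphism between affine Schur algebras and quiver Schur algebras
\cite{MS}. In the faithful representation of $\hat H_k$ on Laurent polynomials
generated by a vector with $T_j=\zeta$, the antisymmetriser acts, up to a nonzero
scalar, by
$$
f\longmapsto\prod_{a<b}(\zeta y_a-y_b)\,
\sum_{w\in{\mathfrak S}_k}w\Bigl(f\prod_{a<b}(y_a-y_b)^{-1}\Bigr).
$$
After completion at a colour sequence, $y_a-y_b$ is a unit unless $c_a=c_b$, and
$\zeta y_a-y_b$ is a unit unless $c_b=c_a+1$. Up to units, the sum is therefore
integration over the flag varieties, which is $\mu$. The product in front is the
Euler class of the locus $x=0$, which is $\sigma$. Hence, under (G2),
\begin{equation}\label{MERGE}
{\sf e}_k=g\,(1*\sigma)(1*\mu)\,g'
\end{equation}
on the summand $\SS_\gamma*\SS_\dd$. Here $g$ and $g'$ act on each colour sequence
by invertible power series in $h_{m-k+1},\ldots,h_m$.

Next, let $P\in{\cal P}_\gamma$. We claim that every morphism from $\SS_\beta$ to a
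shift of $P*{\bf 1}$ is a sum of composites
$$
\SS_\beta\longrightarrow\SS_\gamma*\SS_\dd
\stackrel{f*\mu}{\longrightarrow}P*{\bf 1},
\qquad f\in\Ext^*(\SS_\gamma,P).
$$
The left adjoint of induction is Lusztig's restriction functor, up to shift. It
sends $\SS_\beta$ to a sum of shifts of summands of $\SS_\gamma\boxtimes\SS_\dd$
\cite[\S9.2]{Lu2}. By the K\"unneth formula, it is enough to know that every
element of $\Ext^*(\SS_\dd,{\bf 1})$ factors through $\mu$. This space is the
equivariant homology of the flag varieties. It is generated by their fundamental
classes under the action of the classes $h_j$, which proves the claim.

Since $\n$ is aperiodic, $\IC_\n$ is a summand of $\SS_\beta$. So $L_\n(Q)$ is
spanned by the images of $L_\n(\SS_\beta)$ under the morphisms from $\SS_\beta$ to
shifts of $Q$. The claim therefore has two consequences.

First, $L_\n^\Theta$ is generated by its value at $\SS_\gamma$. Every nonzero
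quotient is then nonzero at $\SS_\gamma$, and (ii) follows from (G1).

Second, taking $P=\SS_\gamma$, the map
$$
L_\n(1*\mu):\ L_\n(\SS_\gamma*\SS_\dd)\longrightarrow L_\n^\Theta(\SS_\gamma)
$$
is surjective. By duality, $L_\n(1*\sigma)$ is injective. By (\ref{MERGE}), the map
$g\,L_\n(1*\sigma)$ is therefore an isomorphism from $L_\n^\Theta(\SS_\gamma)$ onto
$D^{(\dd)}$. It commutes with $\hat H_{m-k}$ and with the symmetric polynomials in
$h_{m-k+1},\ldots,h_m$. These polynomials act on $L_\n^\Theta$ as characteristic
classes of $V/W$, and the sum of the variables acts as $h$. With (G2), this proves
(i). \cqfd

\end{document}
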